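\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\svm}{svm}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathscr C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}

\begin{document}

\title[Shallow vertex minors: a short proof]{A short proof of the shallow
vertex minor characterizations of dependence and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buffi\`ere, Kim, and Ossona de Mendez characterized the dependent and the
stable hereditary graph classes by excluded \emph{shallow vertex minors}.
Their proof rests on five substantial theorems about monadic dependence and
monadic stability.

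We give a short proof of both characterizations that uses none of them. Its
only external ingredients are compactness and the classical construction of
Ehrenfeucht and Mostowski. It also gives a little more: a hereditary class is
independent if and only if it contains every permutation graph or has
\emph{every} graph as a vertex minor of some fixed depth.
\end{abstract}
\maketitle

\section{Introduction}

For classes closed under subgraphs, dependence and stability both amount to
nowhere denseness, that is, to the exclusion of a shallow minor at each depth
\cite{AA}. For classes closed only under induced subgraphs, the two notions
differ, and each marks an important boundary. Dependence, in particular, has
recently been identified as the limit of tractability of first-order model
checking \cite{DMT,DMT26}.

A dense counterpart of shallow minors was proposed in \cite{NOS}. A
\emph{depth-$r$ vertex minor} is obtained in $r$ rounds, each of which locally
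complements the vertices of an independent set and deletes some vertices. Let
$\svm_r(\C)$ denote the class of depth-$r$ vertex minors of graphs in $\C$.
Buffi\`ere, Kim, and Ossona de Mendez \cite{BKO} showed that these minors
capture both dependence and stability. We reprove their two theorems, in the
following form.

\begin{theorem}\label{thm:dep}
The following are equivalent for a hereditary class of graphs $\C$:
\begin{enumerate}[(1)]
\item $\C$ is dependent;
\item $\C$ omits some permutation graph, and each $\svm_r(\C)$ omits some
split interval graph;
\item $\C$ omits some permutation graph, and each $\svm_r(\C)$ omits some
graph;
\item each $\svm_r(\C)$ is dependent.
\end{enumerate}
\end{theorem}

Condition (3) appears to be new. The two families in the statement are the
following.
\begin{itemize}
\item A \emph{permutation graph} has as vertices finitely many points of the
plane, with distinct abscissas and distinct ordinates. Two points are adjacent
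when the line through them has negative slope.
\item A \emph{split interval graph} is an intersection graph of intervals
whose vertex set is the union of a clique and an independent set.
\end{itemize}

\begin{theorem}\label{thm:st}
The following are equivalent for a hereditary class of graphs $\C$:
\begin{enumerate}[(1)]
\item $\C$ is stable;
\item each $\svm_r(\C)$ omits some half-graph;
\item each $\svm_r(\C)$ is stable.
\end{enumerate}
\end{theorem}

Here the \emph{half-graph} of order $n$ is the bipartite graph on $a_i,b_j$
($i,j\in[n]$) in which $a_i$ and $b_j$ are adjacent exactly when $i\le j$.

The proof in \cite{BKO}, which is the only one we know of, invokes five
theorems: the characterizations of monadic dependence by forbidden induced
subgraphs and by flip-breakability \cite{DMT}, the characterization of monadic
stability by flip-flatness \cite{DMST}, the equivalence of the monadic and
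non-monadic notions for hereditary classes \cite{BL22}, and the stability of
monadically dependent classes with a stable edge relation \cite{NOPRS}. We
replace all five, and the commutation of flips with local complementations, by
one argument.

Take a model generated by an indiscernible sequence indexed by $\R$. Draw an
arc from $u$ to $v$ if their adjacency changes when $v$ is moved far to the
right. If a directed path leads from a term of the sequence to a later one,
then the copies of this path form a grid-like pattern, which we call a
transformer. Otherwise, reachability assigns to each vertex a position on the
line, and the vertices at any one position can be moved independently of the
others. This yields too many automorphisms for a formula to be independent.
The same positions remain valid after local complementations.

Several ingredients have precedents. Decomposing a model along an
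indiscernible sequence goes back to the work of Baldwin and Shelah
\cite{BS,Sh}, and was developed by Blumensath \cite{Bl} and by Braunfeld and
Laskowski \cite{BL21,BL22}, who also use grids indexed by $\Q^2$. Our arcs are
a directed analog of the relation whose components describe forking in
monadically stable graphs, due to Przybyszewski and Toru\'nczyk \cite{PT}.
Transformers, crossings, and the idea of cleaning a shortest transformer come
from Dreier, M\"ahlmann, and Toru\'nczyk \cite{DMT}. Lemma~\ref{lem:unflip} is
a variant of a lemma of \cite{BKO}. All that we need from these sources is
proved below.

Section~\ref{sec:lc} contains two lemmas on local complementation, and
Section~\ref{sec:mt} the background from model theory. Section~\ref{sec:cross}
treats classes with a transformer and Section~\ref{sec:pres} classes without
one. The two theorems are deduced in Section~\ref{sec:char}.

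\section{Local complementations and flips}\label{sec:lc}

Classes consist of finite graphs and are closed under isomorphism, but
auxiliary graphs may be infinite. A \emph{limit} of a hereditary class $\C$ is
a graph whose finite induced subgraphs all belong to $\C$. The adjacency
function $E_G$ takes values in $\F$, with $E_G(v,v)=0$. A vertex $z$
\emph{distinguishes} $u$ and $u'$ if $E_G(z,u)\ne E_G(z,u')$.

\subsection{Local complementations}
Let $I$ be an independent set of a finite graph $G$. \emph{Complementing at
$I$} gives the graph $G*I$ on the same vertices with
\[
E_{G*I}(u,v)=E_G(u,v)+\sum_{z\in I}E_G(z,u)E_G(z,v)\qquad(u\ne v).
\]
We write $G*z$ for $G*\{z\}$. Since deletions can be postponed, the depth-$r$
vertex minors of $G$ are the induced subgraphs of the graphs
$G*I_1*\dots*I_r$, where each $I_k$ is a possibly empty set that is
independent when it is used. Let
\[
\Delta_G(u,u';v,v')=E_G(u,v)+E_G(u',v)+E_G(u,v')+E_G(u',v').
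\]
The next lemma is a local form of the invariance of cut-rank under local
complementation (see \cite{Oum}).

\begin{lemma}\label{lem:delta}
Let $\{u,u'\}$ and $\{v,v'\}$ be disjoint. If no vertex of $G$ distinguishes
both $u,u'$ and $v,v'$, then $\Delta_{G*I}(u,u';v,v')=\Delta_G(u,u';v,v')$.
\end{lemma}
\begin{proof}
The two sides differ by
$\sum_{z\in I}\bigl(E_G(z,u)+E_G(z,u')\bigr)\bigl(E_G(z,v)+E_G(z,v')\bigr)$.
\end{proof}

\subsection{Flips}
A graph $G$ is a \emph{flip} of a graph $H$ along a partition $V_1,\dots,V_k$
of their common vertex set if there is a symmetric matrix $\tau$ over $\F$
such that $E_G(u,v)=E_H(u,v)+\tau(i,j)$ for all distinct $u\in V_i$ and
$v\in V_j$.

\begin{lemma}\label{lem:unflip}
Let $G,H$ be finite and as above. Let $Z$ be a set of isolated vertices of $H$
with $2k$ elements in each part. Then $H-Z=(G*z_1*\dots*z_m)-Z$ for some
$m\le 2k$ and $z_1,\dots,z_m\in Z$. The number $m$ and the parts containing
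$z_1,\dots,z_m$ depend only on $\tau$.
\end{lemma}
\begin{proof}
If $z\in Z\cap V_c$, then $(G*z)-z$ is the flip of $H-z$ with matrix
$\tau(i,j)+\tau(i,c)\tau(j,c)$. This step keeps zero rows zero. If
$\tau(c,c)=1$, it makes row $c$ zero. If the diagonal is zero and
$\tau(c,d)=1$, it makes the entry $(d,d)$ equal to $1$. So, while $\tau\ne0$,
we gain a zero row in at most two steps.
\end{proof}

The \emph{infinite half-graph} is defined like the finite ones, with
$i,j\in\mathbb Z$. A \emph{flipped half-graph} is a flip of it along its two
sides.

\begin{lemma}\label{lem:half}
If a flipped half-graph is a limit of $\C$, then $\svm_4(\C)$ contains all
half-graphs.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:unflip} to the subgraph induced by $a_1,\dots,a_{n+4}$
and $b_{-3},\dots,b_n$, with $Z=\{a_{n+1},\dots,a_{n+4},b_{-3},\dots,b_0\}$.
\end{proof}

\section{Dependence and stability}\label{sec:mt}

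A first-order formula $\varphi(\bar x;\bar y)$ \emph{encodes}
$X\subseteq[n]^2$ in $G$ if there are tuples $\bar a_p,\bar b_q$
($p,q\in[n]$) such that $G\models\varphi(\bar a_p;\bar b_q)$ exactly when
$(p,q)\in X$. The formula is \emph{unstable} on $\C$ if, for every $n$, it
encodes $\{(p,q):p\le q\}$ in some graph of $\C$. It is \emph{independent} on
$\C$ if, for every $n$, it encodes each $X\subseteq[n]^2$ in some graph of
$\C$. (Taking for $X$ a membership relation gives the usual definition by
shattering.) The class $\C$ is \emph{stable} if it has no unstable formula,
and \emph{dependent} if it has no independent formula. Stable classes are thus
dependent.

\begin{example}\label{ex}
The class of split interval graphs and the class of permutation graphs are
independent. Every half-graph is a permutation graph.
\end{example}
\begin{proof}
Let $\theta(x,x';y,y')$ say that some vertex distinguishes both $x,x'$ and
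$y,y'$. Given $X\subseteq[n]^2$, we build in each class a graph with vertices
$a_0,\dots,a_n$, $b_0,\dots,b_n$, and $c_{pq}$ for $(p,q)\in X$.

For split interval graphs, take points $a_0<\dots<a_n<b_0<\dots<b_n$, viewed
as intervals, and $c_{pq}=[a_p,b_{q-1}]$. For permutation graphs, take
$a_p=(p,p-n-1)$, $b_q=(q-n-1,q)$, and points $c_{pq}$ with distinct
coordinates in the open squares $(p-1,p)\times(q-1,q)$. In both cases
$a_{p-1},a_p$ are distinguished exactly by the vertices $c_{pq'}$, and
$b_{q-1},b_q$ exactly by the vertices $c_{p'q}$. So the pairs $(a_{p-1},a_p)$
and $(b_{q-1},b_q)$ witness that $\theta$ encodes $X$.

Finally, the points $a_i=(2i,n+i)$ and $b_j=(2j+1,j)$ form a half-graph.
\end{proof}

Let $\Gamma$ be the group of increasing bijections of $\R$. Every increasing
bijection between finite subsets of $\R$ extends to an element of $\Gamma$. We
use the following textbook result.

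\begin{theorem}[Ehrenfeucht--Mostowski \cite{EM}; see
{\cite[Chapter 11]{Hodges}}]\label{thm:EM}
Let $(\bar a_n)_{n\in\mathbb N}$ be tuples of equal length in an infinite
structure. There are an elementarily equivalent structure $\mathbf N$, tuples
$(\bar c_s)_{s\in\R}$ in $\mathbf N$, and an action of $\Gamma$ on $\mathbf N$
by automorphisms, such that:
\begin{enumerate}[(i)]
\item $\pi\bar c_s=\bar c_{\pi(s)}$ for all $\pi\in\Gamma$ and $s\in\R$;
\item every element $v$ is \emph{supported} by a finite set $S\subset\R$,
meaning that $\pi v$ depends only on the restriction of $\pi$ to $S$;
\item a formula true of $(\bar a_{n_1},\dots,\bar a_{n_k})$ for all
$n_1<\dots<n_k$ is true of $(\bar c_{s_1},\dots,\bar c_{s_k})$ for all
$s_1<\dots<s_k$.
\end{enumerate}
\end{theorem}

To obtain $\mathbf N$, one adds Skolem functions, extracts an indiscernible
sequence $(\bar c_s)$ by Ramsey's theorem and compactness, and takes its
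Skolem hull. Then $\pi$ maps the value of a term at
$\bar c_{s_1},\dots,\bar c_{s_k}$ to its value at
$\bar c_{\pi(s_1)},\dots,\bar c_{\pi(s_k)}$.

\section{Transformers and crossings}\label{sec:cross}

A \emph{cell} is a pair $(i,j)\in\Q^2$, with \emph{row} $i$ and \emph{column}
$j$. An \emph{array} in a graph $G$ is a map $\Q^2\to V(G)$, not necessarily
injective. A family of arrays is \emph{regular} if, for any two of its members
$v,w$ (possibly equal), there is a function $M_{vw}\colon\{-,0,+\}^2\to\F$
with
\[
E_G\bigl(v(i,j),w(i',j')\bigr)=M_{vw}\bigl(\sgn(i'-i),\sgn(j'-j)\bigr).
\]
The arrays $v,w$ are \emph{linked} if $M_{vw}$ is not constant.

\begin{definition}
A \emph{transformer} of length $h\ge1$ is a regular family $v_0,\dots,v_h$ in
which $v_0$ depends only on the row, $v_h$ depends only on the column, and
consecutive arrays are linked.
\end{definition}

Shortest transformers will turn out to have the following shape.

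\begin{definition}
For $h\ge2$, an \emph{$h$-crossing} is a graph with \emph{layers}
$L_0=\{a_s:s\in\Q\}$, $L_k=\{v_k(x):x\in\Q^2\}$ for $0<k<h$, and
$L_h=\{b_t:t\in\Q\}$, where all these vertices are distinct. It is specified
by two nonzero functions $\alpha,\beta\colon\Q\to\F$ that depend only on the
sign and vanish on positive numbers. Its edges are:
\begin{itemize}
\item those of the path $v_1(x)\dots v_{h-1}(x)$, for each cell $x$;
\item $a_sv_1(i,j)$ when $\alpha(i-s)=1$, and $b_tv_{h-1}(i,j)$ when
$\beta(j-t)=1$;
\item optionally, and only if $\alpha$ is the indicator of $0$, the edges that
make every row of $L_1$ a clique;
\item optionally, and only if $\beta$ is the indicator of $0$, the edges that
make every column of $L_{h-1}$ a clique.
\end{itemize}
A \emph{flipped $h$-crossing} is a flip of an $h$-crossing along its layers.
\end{definition}

\begin{lemma}\label{lem:clean}
A graph $G$ with a transformer contains, as induced subgraphs, all permutation
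graphs or a flipped $h$-crossing for some $h$.
\end{lemma}
\begin{proof}
Let $v_0,\dots,v_h$ be a shortest transformer in $G$. Write $M_{kl}$ for
$M_{v_kv_l}$ and $L_k$ for the image of $v_k$, and let $a_i=v_0(i,j)$ and
$b_j=v_h(i,j)$. The function $M_{0l}$ ignores its second argument and $M_{kh}$
ignores its first. Hence $M_{0h}$ is constant and $h\ge2$. Minimality has two
consequences.
\begin{enumerate}[(a)]
\item If $|k-l|\ge2$, then $M_{kl}$ is constant.
\item If $k\le h-2$, then $M_{kl}(+,\cdot)$ and $M_{kl}(-,\cdot)$ are constant
for every $l$. Symmetrically, if $l\ge2$, then $M_{kl}(\cdot,+)$ and
$M_{kl}(\cdot,-)$ are constant for every $k$.
\end{enumerate}
If (a) failed, we could drop the arrays between $v_k$ and $v_l$. For (b), put
$w(i,j)=v_l(0,j)$ and restrict all arrays to the negative rows, which are
order-isomorphic to $\Q$. The enlarged family is regular, and $w$ depends only
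on the column. If $M_{kl}(+,\cdot)$ is not constant, then $v_0,\dots,v_k,w$ is
a transformer of length $k+1<h$. For $M_{kl}(-,\cdot)$, use the positive rows.

\emph{Consecutive layers.}
The adjacency of $a_s$ and $v_1(i,j)$ is a non-constant function of
$\sgn(i-s)$. That of $b_t$ and $v_{h-1}(i,j)$ is a non-constant function of
$\sgn(j-t)$. For $0<k<h-1$, both parts of (b) apply to $M_{k,k+1}$. So this
function is constant outside $(0,0)$ and takes the other value at $(0,0)$.
That is, $v_k$ and $v_{k+1}$ are joined by a matching or its complement.

\emph{The vertices are distinct.}
For $i\ne i'$, the vertices $a_i,a_{i'}$ are distinguished by $v_1(i,0)$ or
$v_1(i',0)$, and $v_1(i,j),v_1(i',j')$ are distinguished by $a_i$ or $a_{i'}$.
The same holds for columns at the other end. Thus the $a_i$ are distinct, the
$b_j$ are distinct, and $v_1$ is injective if $h=2$. If $h\ge3$, the matchings
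show that $v_1,\dots,v_{h-1}$ are injective. For $k<l<h$, a vertex of $L_l$
has non-constant adjacency to $L_{l+1}$, so it is not in $L_k$, by (a). The
case $0<k<l$ is symmetric. Finally $a_s\ne b_t$, since otherwise the adjacency
of this vertex to $v_1(i,j)$ would depend neither on $i$ nor on $j$.

\emph{Inside a layer.}
We have $M_{kk}(\sigma,\sigma')=M_{kk}(-\sigma,-\sigma')$, so each of
$L_0,L_h$ is a clique or an independent set. Let $0<k<h$ and
$c_k=M_{kk}(+,+)$. If $M_{kk}(+,-)\ne c_k$, then the adjacency in $L_k$ of two
cells in distinct rows and columns tells the sign of the slope between them.
Reflecting the columns if necessary, we find all permutation graphs in $L_k$.
So assume that $M_{kk}(+,-)=c_k$ for all $0<k<h$. By (b), any two vertices of
$L_k$ then have adjacency $c_k$, with two possible exceptions: the pairs in a
common row of $L_1$, and the pairs in a common column of $L_{h-1}$.

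Suppose that the first exception occurs, that is, $M_{11}(0,+)\ne c_1$.
Restrict all arrays to the positive columns and replace $v_0$ by
$(i,j)\mapsto v_1(i,0)$. The new $a_s$ has adjacency $c_1+1$ to $v_1(i,j)$ if
$i=s$, and $c_1$ otherwise. This is again a shortest transformer, with the
same $M_{kl}$ for $k,l\ge1$, so all the above applies to it. Treat the second
exception in the same way.

Now flip along the layers so as to cancel the constants in (a), the constants
inside the layers, the values of $M_{k,k+1}$ outside $(0,0)$ for $0<k<h-1$,
and the adjacencies at the two ends for $i>s$ and for $j>t$. The result is an
$h$-crossing.
\end{proof}

\begin{lemma}\label{lem:wild}
If a flipped $h$-crossing is a limit of a hereditary class $\C$, then $\C$ is
independent and $\svm_{3h+3}(\C)$ contains all graphs.
\end{lemma}
\begin{proof}
Let $H$ be the crossing and let $X\subseteq[n]^2$. Put
$K=\{\frac12,1,\frac32,\dots,n+\frac12\}$. Let $H_n$ be the subgraph of $H$
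induced by the $a_s,b_s$ with $s\in K$ and the $v_k(x)$ with $x\in K^2$.
Choose a set $Z$ with $2h+2$ vertices in each layer, taking negative indices
in $L_0$ and $L_h$, and pairwise distinct cells $(t,t)$ with $t>n+1$ in the
other layers. These vertices are isolated in $H[V(H_n)\cup Z]$. By
Lemma~\ref{lem:unflip}, every induced subgraph $H'$ of $H_n$ has the form
\begin{equation}\label{eq:unflip}
H'=(G'*z_1*\dots*z_m)-Z,\qquad G'\in\C,\quad z_1,\dots,z_m\in Z,
\end{equation}
where $m\le2h+2$ does not depend on $n$ or $H'$.

As $\alpha$ and $\beta$ are not constant, there are
$\delta,\delta'\in\{-\frac12,\frac12\}$ such that, for every integer $t$,
\begin{equation}\label{eq:diff}
\alpha(t)+\alpha(t+\delta)=\beta(t)+\beta(t+\delta')=
\begin{cases}1&\text{if }t=0,\\0&\text{otherwise.}\end{cases}
\end{equation}

\emph{Independence.}
Let $H'$ be obtained from $H_n$ by deleting the paths of the cells outside
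$X$. Let $\psi(x,x';y,y')$ say that there is a walk $w_1\dots w_{h-1}$ in
which $w_1$ distinguishes $x,x'$ and $w_{h-1}$ distinguishes $y,y'$. Evaluate
$\psi$ in $H'$ at $(a_p,a_{p-\delta};b_q,b_{q-\delta'})$, for $p,q\in[n]$. By
\eqref{eq:diff}, the conditions on the ends say that $w_1$ is in row $p$ of
$L_1$ and $w_{h-1}$ is in column $q$ of $L_{h-1}$. Such a walk must climb one
layer at each step, so it is the path of the cell $(p,q)$. Hence $\psi$
encodes $X$ in $H'$.

By \eqref{eq:unflip}, the vertices and edges of $H'$ are defined in $G'$ by
fixed quantifier-free formulas, whose parameters are an enumeration of $Z$
starting with $z_1,\dots,z_m$. Substitute these formulas in $\psi$ and append
the parameters to $(y,y')$. The resulting formula does not depend on $n$ or
$X$, and it encodes $X$ in $G'\in\C$.

\emph{Vertex minors.}
By \eqref{eq:unflip}, $H_n\in\svm_{2h+2}(\C)$. If the optional row cliques are
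present, they are the neighborhoods of the $a_s$, and likewise for the column
cliques and the $b_t$. So one round, complementing at $L_0$, at $L_h$, or at
both, removes them. Then keep only $a_1,\dots,a_n$, $b_1,\dots,b_n$, and the
paths of the cells in
\[
Y=\bigcup_{(p,q)\in X}\{p,p+\delta\}\times\{q,q+\delta'\}.
\]
This union is disjoint, and every row and every column has an even number of
cells in $Y$.

For $k=1,\dots,h-1$ in turn, complement at $L_k$ and delete it. For $k<h-1$,
this round passes the neighbors of $v_k(x)$ in $L_0$ on to $v_{k+1}(x)$, and
leaves $L_{k+1}$ independent. In each round, a pair inside $L_0$ or inside
$L_h$ is toggled an even number of times, since the neighbors of a cell there
depend only on its row or on its column, respectively. In the last round,
$a_s$ and $b_t$ receive the adjacency
\[
\sum_{(p,q)\in X}\bigl(\alpha(p-s)+\alpha(p+\delta-s)\bigr)
\bigl(\beta(q-t)+\beta(q+\delta'-t)\bigr).
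\]
By \eqref{eq:diff}, this is $1$ exactly when $(s,t)\in X$. So
$\svm_{3h+2}(\C)$ contains all bipartite graphs. One more round recovers any
graph from its $1$-subdivision.
\end{proof}

\section{Classes without transformers}\label{sec:pres}

The aim of this section is the following converse.

\begin{theorem}\label{thm:tame}
Let $\C$ be a hereditary class, no limit of which has a transformer. Then each
$\svm_r(\C)$ is dependent. If moreover no flipped half-graph is a limit of
$\C$, then each $\svm_r(\C)$ is stable.
\end{theorem}

Fix such a class $\C$ and an integer $r\ge0$. Consider the finite structures
$(V,E_0,\dots,E_r,U)$ in which $U\subseteq V$, the graph $G_0=(V,E_0)$ belongs
to $\C$, and each $G_{k+1}=(V,E_{k+1})$ is obtained by complementing $G_k$ at
an independent set. The graphs $G_r[U]$ are exactly those of $\svm_r(\C)$. Let
$T$ be the set of sentences true in all these structures. In every model of
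$T$, the graph $G_0$ is a limit of $\C$, and the statement of
Lemma~\ref{lem:delta}, being first-order, holds for $G_k$ and $G_{k+1}$.

Let $\mathbf N$ be a model of $T$ with tuples $\bar c_s$ and an action of
$\Gamma$ as in Theorem~\ref{thm:EM}. Write $v+t$ for the image of a vertex $v$
under the translation $s\mapsto s+t$. Define
\[
e_k(u,v)=E_k(\pi u,\sigma v),
\]
where $\pi,\sigma\in\Gamma$ move a support of $u$ entirely to the left of a
support of $v$. For given supports, any two such placements differ by a single
element of $\Gamma$, and supports can be enlarged. So $e_k(u,v)$ is well
defined and depends only on the orbits of $u$ and $v$. Moreover,
\begin{equation}\label{eq:far}
E_k(u+s,v+t)=e_k(u,v)\quad\text{whenever $t-s$ is large enough.}
\end{equation}
Draw an \emph{arc} $u\to v$ if $E_0(u,v)\ne e_0(u,v)$. The set of arcs is
invariant under $\Gamma$.

\begin{lemma}\label{lem:path}
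For $s<t$, there is no directed path of positive length from a vertex
supported by $\{s\}$ to a vertex supported by $\{t\}$.
\end{lemma}
\begin{proof}
Suppose that $u_0\to\dots\to u_m$ is such a path. Let $S\ni s,t$ be a finite
set supporting all its vertices. Fix an increasing embedding $\iota$ of the
lexicographic product $\Q\times S$ into $\R$. For rationals $x<y$, let
$u_k[x,y]=\pi u_k$, where $\pi\in\Gamma$ sends $z\in S$ to $\iota(x,z)$ if
$z\le s$, and to $\iota(y,z)$ if $z>s$. Then $u_0[x,y]$ depends only on $x$,
and $u_m[x,y]$ only on $y$. Since $\Gamma$ acts by automorphisms,
\[
E_0\bigl(u_k[x,y],u_l[x',y']\bigr)
\]
depends only on $k$, $l$, and the order type of $(x,y,x',y')$. It equals
$E_0(u_k,u_l)$ if $(x,y)=(x',y')$, and $e_0(u_k,u_l)$ if $y<x'$.

Take the rationals of $(0,1)$ as rows and those of $(1,2)$ as columns; both
sets are order-isomorphic to $\Q$. The arrays $v_k(i,j)=u_k[i,j]$ form a
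regular family. As $G_0$ has no transformer, there is a least $k$ such that
$v_k$ and $v_{k+1}$ are not linked. Their constant adjacency is
$E_0(u_k,u_{k+1})$. Put $w(i,j)=u_{k+1}[j,2]$. The family $v_0,\dots,v_k,w$ is
regular, $w$ depends only on the column, and
\[
E_0\bigl(v_k(i,j),w(i',j')\bigr)=
\begin{cases}
e_0(u_k,u_{k+1})&\text{if }j<j',\\
E_0(u_k,u_{k+1})&\text{if }j'<j.
\end{cases}
\]
Indeed, in the second case $(i,j,j',2)$ has the order type $x<x'<y<y'$, which
already occurs between $v_k$ and $v_{k+1}$. The two values differ because
$u_k\to u_{k+1}$. So $v_0,\dots,v_k,w$ is a transformer, a contradiction.
\end{proof}

Define the \emph{position} of a vertex $v$ as
\[
\mu(v)=\inf\{s: v\text{ is reachable from a vertex supported by }\{s\}\}
\in[-\infty,+\infty],
\]
where paths of length $0$ are allowed and $\inf\emptyset=+\infty$. By
invariance, $\mu(v+t)=\mu(v)+t$.

\begin{lemma}\label{lem:pos}
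For $0\le k\le r$, we have:
\begin{enumerate}
\item[$(A_k)$] if $\mu(u)<\mu(v)$, then $E_k(u,v)=e_k(u,v)$;
\item[$(B_k)$] if no flipped half-graph is a limit of $\C$, then
$e_k(u,v)=e_k(v,u)$ whenever $\mu(u)$ and $\mu(v)$ are finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Throughout, $N$ is a large real number and $\Delta_l$ stands for
$\Delta_{G_l}$.

An arc $u\to v$ forces $\mu(v)\le\mu(u)$, which is $(A_0)$. Assume $(A_k)$ and
let $\mu(u)<\mu(v)$. By \eqref{eq:far}, for every $l$,
\[
\Delta_l(u,u-N;v,v+N)=E_l(u,v)+e_l(u,v).
\]
The two pairs are disjoint, as $\mu(u-N)\le\mu(u)<\mu(v)\le\mu(v+N)$. By
$(A_k)$, a vertex $z$ with $\mu(z)>\mu(u)$ does not distinguish $u,u-N$ in
$G_k$, and one with $\mu(z)<\mu(v)$ does not distinguish $v,v+N$. Every $z$ is
of one of these kinds. So Lemma~\ref{lem:delta} gives
$\Delta_{k+1}=\Delta_k=0$ on this quadruple, proving $(A_{k+1})$.

For $(B_0)$, suppose that $e_0(u,v)\ne e_0(v,u)$, so that $u$ and $v$ lie in
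different orbits. Let $a_i=u+2iN$ and $b_j=v+(2j+1)N$ for $i,j\in\mathbb Z$.
By \eqref{eq:far}, $E_0(a_i,b_j)$ is $e_0(u,v)$ if $i\le j$, and $e_0(v,u)$
otherwise. In particular all these vertices are distinct. Two $a$'s have
adjacency $e_0(u,u)$, and two $b$'s have adjacency $e_0(v,v)$. They thus
induce a flipped half-graph in $G_0$, which is excluded.

Assume $(B_k)$ and let $\mu(u),\mu(v)$ be finite. By \eqref{eq:far}, for every
$l$,
\[
\Delta_l(u-N,u+N;v,v+2N)=e_l(u,v)+e_l(v,u).
\]
These four vertices have distinct positions. By $(A_k)$ and $(B_k)$, a vertex
that distinguishes one of the two pairs in $G_k$ has the same position as a
member of that pair. So none distinguishes both, and Lemma~\ref{lem:delta}
gives $(B_{k+1})$.
\end{proof}

For a permutation $\pi$ of $\R$, extended to fix $\pm\infty$, define
\[
\hat\pi(v)=
\begin{cases}
v+\bigl(\pi(\mu(v))-\mu(v)\bigr)&\text{if $\mu(v)$ is finite,}\\
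v&\text{otherwise.}
\end{cases}
\]
Unlike the given action of $\Gamma$, the map $\hat\pi$ fixes every vertex
whose position is fixed by $\pi$, whatever its support.

\begin{lemma}\label{lem:aut}
Suppose that $\pi$ is increasing, or that no flipped half-graph is a limit of
$\C$. Then $\hat\pi$ is an automorphism of $(V,E_r,U)$, and
$\hat\pi(\bar c_t)=\bar c_{\pi(t)}$ for all $t$.
\end{lemma}
\begin{proof}
We have $\mu(\hat\pi(v))=\pi(\mu(v))$, and $\hat\pi$ is a bijection with
inverse $\widehat{\pi^{-1}}$. It keeps each vertex in its orbit, so it
preserves $U$ and $e_r$. Two vertices with the same position are moved by the
same translation, so their adjacency is preserved. Let $\mu(u)<\mu(v)$. By
$(A_r)$, their adjacency is $e_r(u,v)$. That of their images is $e_r(u,v)$ if
$\pi$ keeps the two positions in order, and $e_r(v,u)$ otherwise. In the
latter case both positions are finite, and $(B_r)$ applies.

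Let $v$ be a coordinate of $\bar c_t$. It is supported by $\{t\}$, so
$\mu(v)\le t$, and we must show that $\hat\pi(v)=v+(\pi(t)-t)$. This is clear
if $\mu(v)=t$. Otherwise, by Lemma~\ref{lem:path}, $v$ is itself supported by
some $\{s\}$ with $s<t$. For $x\ge0$, take $\gamma\in\Gamma$ with
$\gamma(s)=s$ and $\gamma(t)=t+x$. Then $v=\gamma v=v+x$. So all translations
fix $v$, and both sides equal $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Given a formula $\varphi(\bar x;\bar y)$, let $\varphi^*$ be obtained by
replacing $E$ by $E_r$ and restricting the quantifiers to $U$.

Suppose that $\varphi$ is independent on $\svm_r(\C)$. By compactness, $T$ has
a model with an infinite sequence of tuples, every finite part of which is
shattered by $\varphi^*$. Apply Theorem~\ref{thm:EM} to this sequence, and let
$\ell=|\bar y|$. By (iii), there is a tuple $\bar b$ in $\mathbf N$ such that,
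for $s\in[2\ell+2]$, $\varphi^*(\bar c_s;\bar b)$ holds exactly when $s$ is
even. One of the $\ell+1$ real intervals $[2m-1,2m]$ contains the position of
no coordinate of $\bar b$. Choose $\pi\in\Gamma$ that fixes these positions
and maps $2m-1$ to $2m$. The automorphism $\hat\pi$ fixes $\bar b$ and maps
$\bar c_{2m-1}$ to $\bar c_{2m}$, a contradiction.

Suppose that $\varphi$ is unstable on $\svm_r(\C)$ and that no flipped
half-graph is a limit of $\C$. Compactness and Theorem~\ref{thm:EM} now give
$\mathbf N$ with $\bar c_s=(\bar a_s,\bar b_s)$, where
$\varphi^*(\bar a_0;\bar b_1)$ holds and $\varphi^*(\bar a_1;\bar b_0)$ fails.
If $\pi$ is the transposition of $0$ and $1$, the automorphism $\hat\pi$
exchanges $\bar c_0$ and $\bar c_1$, a contradiction.
\end{proof}

\section{Proofs of the characterizations}\label{sec:char}

\begin{proof}[Proof of Theorem~\ref{thm:dep}]
Suppose first that some limit of $\C$ has a transformer. By
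Lemmas~\ref{lem:clean} and~\ref{lem:wild}, either $\C$ contains all
permutation graphs, or $\C$ is independent and some $\svm_r(\C)$ contains all
graphs. In the first case $\C$ is independent as well, by Example~\ref{ex}. So
(1)--(4) all fail.

Otherwise, (4) holds by Theorem~\ref{thm:tame}, and (1) is its case $r=0$.
Example~\ref{ex} then gives (2), which implies (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
Suppose that some limit of $\C$ has a transformer. As above, $\C$ is
independent, hence unstable, and some $\svm_r(\C)$ contains all permutation
graphs, hence all half-graphs. Suppose next that a flipped half-graph is a
limit of $\C$. Then $E(x,y)$ or $\neg E(x,y)$ is unstable on $\C$, and
$\svm_4(\C)$ contains all half-graphs by Lemma~\ref{lem:half}. In both cases
(1)--(3) all fail.

In the remaining case, (3) holds by Theorem~\ref{thm:tame}. It implies (1),
and also (2), since $E(x,y)$ is unstable on half-graphs.
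\end{proof}

\section{Discussion}

The maps $\hat\pi$ preserve orbits, so Section~\ref{sec:pres} is unaffected if
further unary predicates are added beside $U$. The argument therefore also
reproves, for hereditary graph classes, that dependence and stability coincide
with their monadic versions \cite{BL22}. Likewise, Lemmas~\ref{lem:clean}
and~\ref{lem:wild} together with Theorem~\ref{thm:tame} give a form of the
forbidden induced subgraph theorem of \cite{DMT}, in which the two ends of a
crossing may be of different kinds.

The price of compactness is that we obtain no bounds on the sizes of the
excluded graphs and no algorithms, whereas the methods of \cite{DMT} are
effective. We have also not treated the extension to binary structures given
in \cite{BKO}, or its application to twin-width.

\end{document}
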